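# Jump traceability does not characterise K-triviality: sharp bounds from Solovay functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two c.e. sets that are jump traceable at exactly the same orders, although only one of them is K-trivial. This settles, negatively, the problem of characterising K-triviality by a family of jump-traceability bounds. We also find the sharp bounds in both directions. All K-trivial sets are $h$-jump traceable if and only if $h=\Omega(\log n)$. Jump traceability with bound $c\log n/\log\log^* n$ implies K-triviality if and only if $c<1$.

## 1. Introduction

Logarithms are to base 2, and $K$ is prefix-free complexity. A set $A$ is *K-trivial* if $K(A{\restriction}n)\le K(n)+O(1)$.

An *order* is a computable, nondecreasing, unbounded function $h:\mathbb N\to\mathbb N\setminus\{0\}$. An *$h$-trace* is a uniformly c.e. sequence $(T_n)$ with $|T_n|\le h(n)$. It *traces* a partial function $\psi$ if $\psi(n)\in T_n$ whenever $\psi(n)$ is defined. As in [DGT], $A$ is *$h$-jump traceable* ($h$-JT) if every $A$-partial computable function has an $h$-trace. Finitely many exceptions to the size bound do not matter, and the property is closed downward under $\le_T$. Write
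$$\mathrm{JT}(A)=\{h: A\text{ is }h\text{-JT}\},\qquad \mathcal L=\{\text{orders }h:\ \liminf_n h(n)/\log n>0\}.$$

### The problem and previous results

The standard characterisations of K-triviality use measure or Kolmogorov complexity. A long-standing problem, going back to Miller and Nies [MN], asks for a combinatorial characterisation by jump traceability with respect to a family of orders. See [BDG], the introduction of [DGT], and the survey [GT]. The best previous results known to me are these.

* **Traceability implying K-triviality.** Cholak, Downey and Greenberg [CDG] showed that a c.e. set is K-trivial if it is jump traceable at a small constant multiple of $\sqrt{\log n}$. Downey and Greenberg [DG] showed that an arbitrary set is K-trivial if it is jump traceable at all orders.
* **Counterexamples.** Barmpalias, Downey and Greenberg [BDG] showed that being $h$-JT for all $h$ with $\sum 1/h(n)<\infty$ does not imply K-triviality. These orders are superlinear.
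* **K-triviality implying traceability.** Hölzl, Kräling and Merkle [HKM] showed that every K-trivial set is $O(\log n)$-JT. (They also characterise K-triviality by trace bounds that involve $K$ itself and so are not orders.) Turetsky [T] built a c.e. K-trivial set with $\mathrm{JT}(A)\subseteq\mathcal L$.

These results leave open a characterisation at the logarithmic scale, for example by $O(\log n)$ bounds or by the orders with $\sum 2^{-h(n)}<\infty$.

### New results

Let $t_0=1$ and $t_{i+1}=2^{t_i}$, and let $\log^*n$ be the least $i$ with $t_i\ge n$. For an order $h$ put $f_h(n)=\log n/h(n)$. Call $h$ *regular* if there is a constant $c$ with $f_h(m)\le f_h(n)+c$ whenever $1\le m\le n$.

**Theorem A.** *Let $h$ be a regular order.*

1. *If $\sum_i 2^{-f_h(t_i)}<\infty$, then every $h$-JT set, c.e. or not, is K-trivial.*
2. *If $\sum_i 2^{-f_h(t_i)}=\infty$, then some c.e. $h$-JT set is not K-trivial.*

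**Theorem B.** *Every K-trivial set is $h$-JT for every $h\in\mathcal L$.*

So the constant in the $O(\log n)$ bound can be any $\varepsilon>0$. By Turetsky's theorem, $\mathcal L$ is exactly the class of orders at which all K-trivial sets are jump traceable.

**Theorem C.** *There are c.e. sets $A$ and $B$ such that $A$ is K-trivial, $B$ is not, and $\mathrm{JT}(A)=\mathrm{JT}(B)=\mathcal L$.*

Thus no property of $\mathrm{JT}(X)$ is equivalent to K-triviality of $X$, even for c.e. sets.

**Corollary D.** *If $c<1$ and $h(n)\le c\log n/\log\log^*n$ for large $n$, then every $h$-JT set is K-trivial. For $c=1$ this fails, even for c.e. sets.*

*Proof from Theorem A.* For rational $a>0$, take a computable positive integer-valued function $r(m)$ that is within 2 of $a\log m/(1+\log\log^*m)$ for $m\ge2$. Let $h_a(n)=\max_{m\le n}r(m)$. Since $m\ge\log n$ implies $\log^*m\ge\log^*n-1$, we have
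$$f_{h_a}(n)=(1+\log\log^*n)/a+o(1).$$
Hence $h_a$ is regular and $2^{-f_{h_a}(t_i)}=\Theta(i^{-1/a})$. Apply part 1 with $c<a<1$, and part 2 with $a=1$. ∎

### Method

The starting point is the idea of Bienvenu, Downey, Nies and Merkle [BDNM] that $K(n)$ can be replaced by a computable Solovay function. This assigns a fixed computable length to each level of the binary tree. To prove a set K-trivial, it then suffices to put it on a c.e. subtree of finite total length. Because the lengths are fixed in advance, we can sample the tree on a grid and prune it with a probabilistic covering design. This replaces the hypercubes of the box-promotion method [CDG, DG, DGT], from which we keep the idea of testing antichains on a single input.

Theorem B combines Nies's golden run method [N05] with the randomness of the total length. The counterexamples combine nested changes, as in the decanter method [DHNS], with a potential function.

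## 2. Solovay functions

We use the following result [BDNM, §§2.1, 2.2, 4.2]. There is a computable $g:\mathbb N\to\mathbb N$ such that:

* **(S1)** $\omega=\sum_n2^{-g(n)}$ is finite and Martin-Löf random.
* **(S2)** A set $X$ is K-trivial if and only if $K(X{\restriction}n)\le g(n)+O(1)$.

Adding a constant to $g$, assume $\omega<1$. Put $w(n)=2^{-g(n)}$ and $\omega_s=\sum_{n<s}w(n)$. The *weight* of a set $S$ of strings is $\sum_{\sigma\in S}w(|\sigma|)$.

**Lemma 1.** *If a c.e. set of finite weight contains every prefix of $X$, then $X$ is K-trivial.*

*Proof.* By the Kraft–Chaitin theorem, $K(\sigma)\le g(|\sigma|)+O(1)$ on that set. Apply (S2). ∎

For a computable enumeration $(A_s)$, let $x_s=\min(A_s\setminus A_{s-1})$. The *cost* of stage $s$ is $c_s=\sum_{x_s<n<s}w(n)$, or $0$ if nothing is enumerated. The next lemma is a form of Nies's cost function characterisation [N17].

**Lemma 2.** *A c.e. set is K-trivial if and only if it has a computable enumeration with $\sum_sc_s<\infty$.*

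*Proof.* The set $S=\{A_s{\restriction}n:n\le s\}$ has weight exactly $\omega+\sum_sc_s$. So finite cost implies K-triviality by Lemma 1. Conversely, suppose $K(A{\restriction}n)\le g(n)+b$ for all $n$. Speed up the enumeration so that $K(A_s{\restriction}n)\le g(n)+b$ for all $n\le s$. Then $S$ has weight at most $2^b$. ∎

A computation with use $u$ reads only bits below $u$. If it converges at stage $s$, then its index, input and use are at most $s$.

## 3. Proof of Theorem A(1)

### 3.1 A covering lemma

**Lemma 3.** *Given integers $V,k\ge1$ and a rational $0<\varphi\le1$, one can compute a family $\mathcal H$ of at most $3V^3\varphi^{-(k+1)}$ subsets of $\{1,\dots,V\}$, each of size $k+1$, with the following property.*

*Let $1\le v\le V$, let $F\subseteq\{1,\dots,v\}$ with $|F|\ge\varphi v$, and let $R\subseteq F^2$ be reflexive and symmetric with $|R|\le|F|^2/(k+1)^2$. Then some $H\in\mathcal H$ is contained in $F$ and has no two distinct $R$-related elements.*

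*Proof.* Fix $v,F,R$. A uniformly random tuple in $\{1,\dots,v\}^{k+1}$ lies in $F^{k+1}$ with probability at least $\varphi^{k+1}$. Given this, the probability that two of its positions hold $R$-related entries is at most $\binom{k+1}2/(k+1)^2<1/2$. Unrelated entries are distinct, by reflexivity. So the tuple yields a suitable $H$ with probability at least $\varphi^{k+1}/2$.

Take $\lceil2v^2\varphi^{-(k+1)}\rceil$ independent tuples. They all fail with probability at most $\exp(-v^2)$. There are at most $2^{v^2}$ pairs $(F,R)$, since $R$ determines $F$. Hence some choice of tuples works for all pairs. Take the union over $v\le V$, discarding tuples with repeated entries. A suitable family can then be found by exhaustive search. ∎

### 3.2 Parameters

Let $h$ satisfy the hypothesis of A(1), and write $f=f_h$. Define $u_0=2$, $u_1=3$ and $u_{i+2}=2^{u_i}$. This sequence is increasing, $u_{2i}=t_{i+1}$, and $u_{i+1}\ge u_i^2$ for $i\ge4$. By regularity, $\sum_i2^{-f(u_i)}<\infty$. For $i\ge4$ put
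$$k_i=\max\Big\{h(u_i),\Big\lceil\frac{\log u_i}{i}\Big\rceil\Big\},\qquad a_i=\Big\lfloor\frac{\log u_i}{k_i}\Big\rfloor,\qquad \varphi_i=2^{1-a_i},$$
$$M_i=u_{i-1}^3,\qquad V_i=k_iM_i .$$
The $M_i$ are increasing powers of two, and $M_{i-1}=(\log u_i)^3$.

For large $i$ we have $\min\{f(u_i),i/2\}-1\le a_i\le i$. So $\sum_i\varphi_i$ converges. In particular, for large $i$ we have $\varphi_i\le1/2$ and $k_i\le\log u_i$. Therefore
$$\sum_i\varphi_i<\infty,\qquad \sum_i\frac{(k_i+1)^2}{M_{i-1}}<\infty.\tag{1}$$

For large $i$ we also have $\varphi_i^{-(k_i+1)}\le u_i2^{i-k_i}$, $\log V_i\le4u_{i-3}$, and $k_i\ge u_{i-3}^2/i$. So there is $i_0\ge5$ such that for all $i\ge i_0$,
$$\varphi_i\le\tfrac12,\qquad (i+1)\cdot4V_i^4\varphi_i^{-(k_i+1)}\le u_i/2.\tag{2}$$

For each $i\ge i_0$ and $e\le i$, reserve $4V_i^4\varphi_i^{-(k_i+1)}$ inputs in $(u_i/2,u_i]$ for the pair $(e,i)$. By (2) these sets can be chosen pairwise disjoint. On the inputs reserved for $(e,i)$, every $h$-trace has size at most $k_i$.

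### 3.3 The metric tree

For $0<x<\omega$, let $\ell(x)$ be the $n$ with $\omega_n<x\le\omega_{n+1}$. On the rationals, $\ell$ is partial computable.

A *point* is a pair $(x,\sigma)$ with $0<x<\omega$ and $|\sigma|=\ell(x)$. It is *on $A$* if $\sigma\prec A$. Say $(x,\sigma)$ is *below* $(y,\tau)$ if $x\le y$ and $\sigma\preceq\tau$. Two points are comparable exactly when their strings are. Measure sets of points by Lebesgue measure in $x$, summed over $\sigma$. The points with string $\sigma$ then have measure $w(|\sigma|)$.

An *$i$-point* is a point whose first coordinate is a multiple of $1/M_i$. The $i$-points form a finite set, c.e. uniformly in $i$. The *segment* of an $i$-point $(y,\tau)$ consists of the points $(x,\sigma)$ below it with $x>y-1/M_i$. It has measure $1/M_i$.

A set $G$ of $i$-points is *closed* if it contains every $i$-point below any of its members. In that case the set ${\downarrow}G$ of all points below members of $G$ is the union of the segments of members of $G$.

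### 3.4 The functional

Let $(U^e)_e$ be an effective list of all $h$-traces. We define one Turing functional $\Psi$. For each $e$ we also define uniformly c.e. closed sets $G_i$ of $i$-points, for $i\ge i(e):=\max\{e,i_0\}$. We suppress their dependence on $e$.

Let $G_{i(e)}$ consist of all $i(e)$-points. For $i>i(e)$ we use the inputs reserved for $(e,i)$, and drop the subscript $i$ from $k,\varphi,M,V$.

**Initial candidates.** To each multiple $x$ of $1/M$ in $(0,1)$ assign an input $z_x$. Let $\Psi^X(z_x)=X{\restriction}\ell(x)$ if $\ell(x)$ is defined. Let $C_0$ be the c.e. set of $i$-points $(x,\sigma)$ such that

* $\sigma\in U^e_{z_x}$, and
* every $(i-1)$-point below $(x,\sigma)$ belongs to $G_{i-1}$.

Then $|C_0|\le kM=V$.

**Filtering.** We define c.e. sets $C_0\supseteq C_1\supseteq\dots\supseteq C_V$. Let $\mathcal H$ be given by Lemma 3. To pass from $C_r$ to $C_{r+1}$, assign a new input $z_H$ to each $H\in\mathcal H$. Enumerate $C_r$ without repetition as $p_1,p_2,\dots$, and let $\sigma_j$ be the string of $p_j$.

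Once $p_j$ has appeared, call $j$ *active in $H$* if $j\in H$ and $\sigma_j$ is incomparable with $\sigma_{j'}$ for all $j'\in H$ with $j'<j$. This is decidable at that moment. The strings of the indices active in $H$ are pairwise incomparable, so we may define
$$\Psi^X(z_H)=j\quad\text{if $j$ is active in $H$ and }\sigma_j\prec X.$$
Enumerate $p_j$ into $C_{r+1}$ once $j\in U^e_{z_H}$ for every $H$ in which $j$ is active.

Finally, let $G_i$ be the largest closed subset of $C_V$. It is c.e. We have used at most $M+V|\mathcal H|\le4V^4\varphi^{-(k+1)}$ inputs, as allowed.

### 3.5 Verification

Let $A$ be $h$-JT, and fix $e$ such that $U^e$ traces $\Psi^A$.

By induction on $i$, the set $G_i$ contains every $i$-point on $A$. Indeed, such a point belongs to $C_0$. If it is $p_j\in C_r$ and $j$ is active in $H$, then $j=\Psi^A(z_H)\in U^e_{z_H}$. So it survives every filter.

Fix $i>i(e)$ and put $d=M_i/M_{i-1}$. Call an $i$-point *old* if it lies in ${\downarrow}G_{i-1}$, and *new* otherwise. There are at most $d|G_{i-1}|$ old points. By the second condition defining $C_0$, each point of $C_0$ has at most $d$ new points below it, counting itself.

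Let $b_r$ be the number of new points in $C_r$. We claim that
$$b_{r+1}\le\varphi|C_r|+2d(k+1)^2.\tag{3}$$
Suppose not. Let $F$ be the set of $j$ such that $p_j$ is a new point of $C_{r+1}$, and let $R$ be comparability of the corresponding points. Then $|F|\ge\varphi|C_r|$ and
$$|R|\le2d|F|\le|F|^2/(k+1)^2 .$$
Lemma 3 gives $H\in\mathcal H$ with $H\subseteq F$ whose strings are pairwise incomparable. Every $j\in H$ is active in $H$ and has $p_j\in C_{r+1}$. Hence $H\subseteq U^e_{z_H}$. This contradicts $|U^e_{z_H}|\le k$ and proves (3).

Since $|C_r|\le d|G_{i-1}|+b_r$ and $\varphi\le1/2$, iterating (3) gives
$$b_V\le V2^{-V}+2\varphi d|G_{i-1}|+4d(k+1)^2\le 2\varphi d|G_{i-1}|+5d(k+1)^2.$$
Put $\Lambda_i=|G_i|/M_i$, and let $\nu_i$ be the number of new points of $G_i$ divided by $M_i$. Then
$$\Lambda_i\le\Lambda_{i-1}+\nu_i,\qquad \nu_i\le2\varphi_i\Lambda_{i-1}+\frac{5(k_i+1)^2}{M_{i-1}}.$$
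By (1), the $\Lambda_i$ are bounded, and hence $\sum_i\nu_i<\infty$.

The set ${\downarrow}G_i\setminus{\downarrow}G_{i-1}$ is covered by the segments of the new points of $G_i$, so it has measure at most $\nu_i$. Thus $G=\bigcup_i{\downarrow}G_i$ has finite measure. Let
$$S=\{\sigma:(\omega_{|\sigma|+1},\sigma)\in G\}.$$
This set is c.e. If $\sigma\in S$, then all points with string $\sigma$ lie in $G$, so $S$ has finite weight. For each $n$ and all large $i$, some $i$-point on $A$ has first coordinate in $[\omega_{n+1},\omega)$. So $A{\restriction}n\in S$. By Lemma 1, $A$ is K-trivial. ∎

## 4. Proof of Theorem B

Every K-trivial set is computable from a c.e. K-trivial set ([N05]; see also [BDNM, §4.4]). So we may assume that $A$ is c.e. By Lemma 2, fix an enumeration with total cost $C<\infty$.

Fix a functional $\Phi$ and an integer $\lambda\ge2$. We find a c.e. trace for $\Phi^A$ with
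$$|T_n|\le \frac{2\log(n+1)}{\log\lambda}+O(1).\tag{4}$$
Since $\lambda$ is arbitrary, this proves the theorem.

### Construction

We operate *runs*, numbered $\rho=0,1,\dots$ in order of creation. Initially only run 0 exists. Run $\rho$ enumerates its own trace $T^\rho$. It keeps a *price* for each $n$, initially $2^{-\rho}(n+1)^{-2}$. Initially it regards every $n$ as *unsettled*.

An idle run examines one number per stage, following a fixed computable sequence that lists every number infinitely often. Suppose it examines an unsettled $n$ for which $\Phi^A(n)$ currently converges, with use $u$. It then begins a *job* for this computation. The *size* of the job is the current price $p$ of $n$. If this is the $j$th job of the whole construction, choose an integer $q\geq 1$ with $\delta=p/q\le2^{-j}$. The job consists of $q$ consecutive *ticks*.

* A tick begun at stage $s$ has the *interval* $(\omega_s,\omega_s+\delta]$. When it begins, the run creates a child run. The tick *finishes* at the first stage $t$ with $\omega_t\ge\omega_s+\delta$. The child and all its descendants are then cancelled.
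* If $A{\restriction}u$ changes during the job, the job is *abandoned*. Its current tick stops unfinished, the run's descendants are cancelled, and the run becomes idle.
* If all $q$ ticks finish, the job is *completed*. The run puts the value of the computation into $T^\rho_n$, declares $n$ settled, and becomes idle.
* If $A{\restriction}u$ changes after completion, while the run is still alive, the job is *spoiled* at the first such change. The run multiplies the price of $n$ by $\lambda$ and declares $n$ unsettled.

At each stage, changes in $A$ are processed first. A new run first acts at the stage after its creation.

### The intervals have finite total length

Each job has at most one unfinished tick. So unfinished ticks contribute at most $\sum_j2^{-j}$.

A tick that begins at $s$ and finishes at $t$ has its interval inside $(\omega_s,\omega_t]$. At any moment the living runs form a chain, and each was created after all finished ticks of its ancestors had finished. Hence *the finished ticks of the living runs have pairwise disjoint intervals*.

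Consider the jobs abandoned or spoiled at stage $s$. Each has some use $u>x_s$ and began at a stage at least $u$. So the intervals of their finished ticks are disjoint subsets of $(\omega_{x_s+1},\omega_s]$, which has length $c_s$. Summing over $s$, the finished ticks of all abandoned or spoiled jobs have total length at most $C$. In particular, the spoiled jobs have total size at most $C$.

For each pair $(\rho,n)$, at most one job is never abandoned or spoiled. Its size is either the initial price or $\lambda$ times the size of a spoiled job for the same pair. These jobs therefore contribute at most
$$\sum_{\rho,n}2^{-\rho}(n+1)^{-2}+\lambda C<\infty .$$

### A successful run

The intervals thus form a Solovay test. By (S1), only finitely many ticks have an interval containing $\omega$.

Run 0 is never cancelled. Suppose a run that is never cancelled has a tick that lasts forever. Then the interval of that tick contains $\omega$, and the child is never cancelled. This can repeat only finitely often. So some run $\rho$ is never cancelled and has no tick that lasts forever.

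Every job of this run ends, so it examines every $n$ infinitely often. Suppose $\Phi^A(n)$ converges, and consider an examination of $n$ after the computation has stabilised. If $n$ is settled, the correct value is already in $T^\rho_n$. Otherwise a job begins and is completed. Thus $T^\rho$ traces $\Phi^A$.

The $r$th completed job for $n$ has size $\lambda^{r-1}2^{-\rho}(n+1)^{-2}$. This is at most 1, since the intervals of its ticks are disjoint subsets of $(0,1)$. This gives (4). ∎

## 5. Proof of Theorem A(2)

### 5.1 Framework

We enumerate a set $B$ by a finite injury construction. At each stage, take the highest-priority requirement that either has no strategy or has a strategy ready to move. It starts a strategy or makes one move, and all lower-priority strategies are cancelled. A move enumerates at most one number.

Every strategy will make only finitely many moves. So each requirement has a *final* strategy, which is never cancelled. A number is *fresh* if it exceeds the current stage and all numbers chosen so far.

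A *box* is a pair $z=(e,n)$ with $n\ge1$ and $e\le n$. Enumerating $x$ *injures* $z$ if $\Phi_e^B(n)$ currently converges with use greater than $x$. Let $\operatorname{inj}(e,n)$ be the total number of injuries. The values of $\Phi_e^B(n)$ seen during the construction form a c.e. trace of size at most $1+\operatorname{inj}(e,n)$. So it suffices to bound injuries.

With $l=\lfloor\log n\rfloor$, put
$$\pi(e,n)=\frac{2^{-e-1-l}}{(l+1)(l+2)}.$$
Then $\sum_z\pi(z)\le1$. For fixed $e$ we have $\log(1/\pi(e,n))=\log n+O(\log\log n)$.

### 5.2 Scales

A *scale* belongs to one strategy. It has positive integer parameters $(\lambda,P,M)$ with $\lambda\ge2$, $4\lambda\mid M$ and $M\ge4P^2$.

A *call* of the scale consists of $M$ consecutive *rounds*. A round opens by choosing a fresh *marker* $x$. It then executes a *body*, which may be a call of another scale of the same strategy. It closes either by *attacking*, which means enumerating $x$ into $B$, or by *passing*. Numbers enter $B$ only through attacks.

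At a closing, a box is *at stake* if an attack would injure it. Let $r(z)$ count the injuries to $z$ caused so far by this scale, and let $W(z)=\pi(z)\lambda^{r(z)}$. Number the calls of the scale $q=0,1,\dots$. In call $q$, we attack if and only if all of the following hold:

1. This call has made fewer than $M/(4\lambda)$ attacks.
2. No box $(e,n)$ with $n<P$ is at stake.
3. The boxes at stake have total $W$-value at most $2^{q+2}/M$.

**Lemma 4.** *Every completed call makes exactly $M/(4\lambda)$ attacks. The scale never injures a box with $n<P$. If it is called at most $E$ times, it injures each box $z$ at most*
$$\frac{E+\log(1/\pi(z))}{\log\lambda}$$
*times.*

*Proof.* Call $q$ increases $\sum_zW(z)$ by at most
$$\frac M{4\lambda}\cdot(\lambda-1)\cdot\frac{2^{q+2}}M<2^q.$$
By induction, $\sum_zW(z)\le2^{q+1}$ throughout call $q$. So $\pi(z)\lambda^{r(z)}\le2^E$, which gives the last assertion. The second assertion is rule 2.

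Suppose $z$ is at stake in a round that passes. Every number enumerated during the rest of the call is a marker chosen after this closing. Indeed, lower-priority strategies have just been cancelled, calls inside the round have ended, enclosing rounds stay open, and a higher-priority move would cancel the call. So the computation for $z$ persists, and $z$ is not at stake again in this call.

The sets of boxes at stake in the passing rounds of one call are therefore disjoint. Hence rule 2 fails in at most $P^2\le M/4$ rounds, and rule 3 fails in fewer than $M/2$ rounds. More than $M/4$ rounds of a completed call satisfy both rules, so the quota in rule 1 is reached. ∎

### 5.3 Making $B$ not K-trivial

For each $b$ there is a requirement $N_b$. A strategy for $N_b$ started at stage $s$ takes finitely many unused scales, listed in some order. Their lengths $M_j$ must be powers of two, and they must satisfy
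$$\sum_j\frac1{4\lambda_j}>2^{s+b}.\tag{5}$$
The supply of scales is specified in §5.4. Put $v=s+\sum_j\log M_j$.

The strategy calls its first scale once. For each scale but the last, the body of a round is one call of the next scale. For the last scale, the body chooses a fresh length $n$ and requests a description of $n$ of length $v$.

The strategy closes a round only at a stage when it sees $K(B{\restriction}n)\le v+b$, for the current $B$ and all lengths $n$ it has chosen so far. Until then it waits.

**Lemma 5.** *$B$ is not K-trivial.*

*Proof.* The requests of a strategy started at stage $s$ have total weight at most $2^{-v}\prod_jM_j=2^{-s}$. By the Kraft–Chaitin theorem, there is a single constant $d$ such that $K(n)\le v+d$ for every request $(n,v)$ in the construction.

Suppose a strategy for $N_b$ completes its outermost call. It has then chosen $\prod_jM_j$ lengths. By Lemma 4, a fraction $1/(4\lambda_j)$ of them were chosen inside attacking rounds of scale $j$.

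If $n$ is chosen inside an attacking round, then the string $B{\restriction}n$ just before the attack has complexity at most $v+b$. The attack changes this string, because the marker is smaller than $n$. So distinct pairs of a length and an attacking round containing it give distinct strings. By (5),
$$\sum_\sigma2^{-K(\sigma)}\ge2^{-v-b}\prod_jM_j\cdot\sum_j\frac1{4\lambda_j}>1,$$
which is impossible.

Hence the final strategy for $N_b$ waits forever. So one of its finitely many lengths satisfies $K(B{\restriction}n)>v+b\ge K(n)+b-d$. This holds for every $b$. ∎

### 5.4 Choosing the scales

Let $h$ satisfy the hypothesis of A(2), write $f=f_h$, and let the integer $c\ge1$ witness regularity. Put
$$P_j=t_{2j},\qquad L_j=\lceil f(P_{j+1})\rceil+c+1,\qquad J=\{j:L_j\le j\}.$$
By regularity $\sum_j2^{-f(t_{2j})}=\infty$, so $\sum_j2^{-L_j}=\infty$. The terms with $j\notin J$ have finite sum. Hence $\sum_{j\in J}2^{-L_j}=\infty$.

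For $j\in J$, let scale $j$ have parameters $\lambda_j=2^{L_j}$, $P_j$ and $M_j=4\lambda_jP_j^2$. Each new strategy takes the next unused scales in increasing order until (5) holds.

Let
$$D_j=\prod_{i\in J,\ i<j}(M_i+1).$$
Scale $j$ is called at most $D_j$ times, so it has at most $D_jM_j=D_{j+1}-D_j$ rounds. Thus the scales below $j$ together make at most $D_j-1$ attacks. Also $D_j\le P_{j-1}^{4j}$ and $\log P_j=2^{P_{j-1}}$. So for large $j$,
$$D_j\le\sqrt{\log P_j}.\tag{6}$$

Fix $e$, let $n$ be large, and let $j$ be the largest element of $J$ with $P_j\le n$. Then $j$ is large too, and $j\le\log^*n$. Scales above $j$ never injure $(e,n)$.

**Case 1: $n\ge P_{j+1}$.** Since $f(P_{j+1})\le j$,
$$1+\operatorname{inj}(e,n)\le D_{j+1}\le\sqrt{\log P_{j+1}}\le\frac{\log P_{j+1}}j\le h(P_{j+1})\le h(n).$$

**Case 2: $n<P_{j+1}$.** By Lemma 4 and (6),
$$1+\operatorname{inj}(e,n)\le D_j+\frac{D_j+\log(1/\pi(e,n))}{L_j}\le\frac{\log n}{L_j}+3\sqrt{\log n}.$$
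Regularity gives $f(n)\le L_j-1$. Since $L_j\le j\le\log^*n$,
$$h(n)\ge\frac{\log n}{L_j-1}\ge\frac{\log n}{L_j}+\frac{\log n}{(\log^*n)^2}.$$

In both cases $1+\operatorname{inj}(e,n)\le h(n)$ for large $n$. So $B$ is $h$-JT, and by Lemma 5 it is not K-trivial. ∎

## 6. Proof of Theorem C

### 6.1 Defeating the orders outside $\mathcal L$

In the framework of §5 we also build a functional $\Gamma$. For each partial computable $h$ and each uniformly c.e. sequence $T$ there is a requirement

> $R_{h,T}$: if $h$ is an order outside $\mathcal L$, then $T$ is not an $h$-trace for $\Gamma^B$.

A strategy started at stage $s$ sets $\lambda=2^{2^s}$ and owns the inputs congruent to $2^s$ modulo $2^{s+1}$. It searches for $m$ such that $k=h(m)$ converges and, with $M=4\lambda(k+1)$, it owns at least $\binom M{k+1}$ inputs below $m$. Since $\binom M{k+1}\le(12\lambda)^{k+1}$, such an $m$ exists whenever $h$ is an order outside $\mathcal L$.

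The strategy assigns a distinct owned input $n_H<m$ to each $(k+1)$-element set $H\subseteq\{1,\dots,M\}$. It then makes one call of a new scale with parameters $(\lambda,1,M)$.

Consider round $r\in\{1,\dots,M\}$. Let $x$ be its marker, and let $Q$ be the set of earlier attacking rounds. For every $H$ with $H\cap[1,r]=Q\cup\{r\}$, the body defines $\Gamma^B(n_H)=r$ with use $x+1$. It then waits until $r\in T_{n_H}$ for all these $H$.

The functional is consistent. Any earlier definition on such an $n_H$ was made in a round belonging to $Q$, and that round's attack destroyed it.

Suppose $h$ is an order outside $\mathcal L$, and consider the final strategy for $R_{h,T}$.

* If it waits forever in round $r$, then $B{\restriction}(x+1)$ never changes again. So $\Gamma^B(n_H)=r\notin T_{n_H}$ for some $H$.
* If it completes its call, then by Lemma 4 the set $H$ of attacking rounds has $k+1$ elements. Each of them entered $T_{n_H}$. So $|T_{n_H}|>k\ge h(n_H)$.

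Either way the requirement is met. Hence $\mathrm{JT}(B)\subseteq\mathcal L$.

### 6.2 The set $B$

Use all requirements $N_b$ and $R_{h,T}$ in one construction. For the $N_b$, take the scales of §5.4 for the order $h_1=o(\log n)$ from the proof of Corollary D. Lemmas 4 and 5 apply unchanged. So $B$ is not K-trivial, and $\mathrm{JT}(B)\subseteq\mathcal L$.

Fix $e$. By the estimates of §5.4, the $N$-strategies injure $(e,n)$ at most $h_1(n)$ times for large $n$.

Now fix $s_0$. The $R$-strategies started before stage $s_0$ make finitely many attacks in total. By Lemma 4, the others together injure $(e,n)$ at most
$$\sum_{s\ge s_0}2^{-s}\big(1+\log(1/\pi(e,n))\big)=(2^{1-s_0}+o(1))\log n$$
times. Since $s_0$ is arbitrary, $\operatorname{inj}(e,n)=o(\log n)$. So $B$ is $h$-JT for every $h\in\mathcal L$, and $\mathrm{JT}(B)=\mathcal L$.

### 6.3 The set $A$

We need Turetsky's c.e. K-trivial set with $\mathrm{JT}(A)\subseteq\mathcal L$. For completeness, here is a construction in the present framework.

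Enumerate $A$ using only the requirements $R_{h,T}$. Replace attack rules 2 and 3 by the single rule that the cost $\sum_{x<n<t}w(n)$ of enumerating the marker $x$ at the current stage $t$ is at most $2/M$.

Markers are fresh, so the ranges $(x,t)$ for different rounds of a call are disjoint. Since $\omega<1$, fewer than $M/2$ rounds violate the new rule. A completed call therefore still makes exactly $M/(4\lambda)=k+1$ attacks, and §6.1 gives $\mathrm{JT}(A)\subseteq\mathcal L$.

A strategy started at stage $s$ incurs cost at most
$$\frac M{4\lambda}\cdot\frac2M=2^{-2^s-1}.$$
So the total cost is finite, and $A$ is K-trivial by Lemma 2. By Theorem B, $\mathrm{JT}(A)=\mathcal L=\mathrm{JT}(B)$. ∎
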